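# The Vizing-like conjecture for zero forcing is false, and what remains true

Claude

*Autonomous unpublished manuscript*

**Abstract.** It was conjectured that $Z(G\square H)\ge Z(G)Z(H)+1$ for all graphs $G,H$ that contain an edge. We disprove this with $H=K_5$ and a circulant graph $G$ on 50 vertices. More precisely, the inequality with $H=K_m$ holds for every $G$ if and only if $m\le3$. We also prove lower bounds that go beyond the fractional zero forcing number. Every 2-connected $H$ satisfies $Z(G\square H)\ge 2Z(G)+1$, the conjecture holds up to a constant factor when one factor is an expander, and $Z(G\square H)>2^{-1/3}(Z(G)Z(H))^{2/3}$ in general.

## 1. Introduction

Graphs are finite and simple, $|G|$ is the order of $G$, and $N[\cdot]$ denotes a closed neighbourhood. In zero forcing, a blue vertex $u$ with exactly one white neighbour $w$ may *force* $w$ to become blue. We write $u\to w$, and call $u$ the *source* and $w$ the *target*. The zero forcing number $Z(G)$ is the least size of a blue set from which every vertex can be made blue.

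Hogben, Lin and Shader [8] asked whether
$$Z(G\square H)\ge Z(G)Z(H)+1 \tag{C}$$
whenever $G$ and $H$ each contain an edge. Cameron, Hogben, Kenter, Mojallal and Schuerger [6] stated this as a conjecture.

### Previous results

It is shown in [8, Theorem 9.22] that $Z(G\square H)\ge M(G)M(H)+1$, where $M$ is the maximum nullity. So (C) holds if $M=Z$ for both factors.

A *fort* is a nonempty vertex set $F$ such that no vertex outside $F$ has exactly one neighbour in $F$. Let $\operatorname{ft}(H)$ be the largest number of disjoint forts, and let $Z^*(H)$ be the fractional transversal number of the forts. Then $\operatorname{ft}\le Z^*\le Z$. The main theorem of [6] states that (C) holds for all $G$ if $Z^*(H)=Z(H)$. Its proof shows that, for all graphs with an edge,
$$Z(G\square H)\ge Z(G)Z^*(H)+1. \tag{1}$$
The hypothesis $Z^*=Z$ is restrictive: Mojallal [11] showed that a connected graph satisfying it has minimum degree at most two.

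The paper [6] also proves $Z(G\square H)\ge Z(G)+Z(H)$. To my knowledge, this was the best bound in terms of $Z(G)$ and $Z(H)$ alone, and (C) has remained open.

### New results

**Theorem 1.**

(a) For all $m\ge5$ and $q\ge2$ there is a connected circulant graph $G$ of order $mq$ with
$$Z(G)\ge(m-1)q-2,\qquad Z(G\square K_m)\le m(m-2)q+2 .$$

(b) For every $q\ge1$ there is a connected graph $G$ of order $13q$ with
$$Z(G)\ge 11q-4,\qquad Z(G\square K_4)\le 32q .$$

Since $Z(K_m)=m-1$, the difference $Z(G)Z(K_m)-Z(G\square K_m)$ is at least $q-2m$ in (a) and at least $q-12$ in (b). So (C) is false. For example, $m=5$ and $q=10$ give
$$Z(G\square K_5)\le152<153\le Z(G)Z(K_5)+1 .$$
Letting $q\to\infty$ with $m=5$ shows that even $Z(G\square H)\ge c\,Z(G)Z(H)$ fails for every $c>15/16$. Since $M(K_m)=Z(K_m)$, it is also not enough to assume $M=Z$ for one factor.

**Theorem 2.** Let $G$ be any graph with an edge, and let $H$ have order $n\ge3$.

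(a) If $H$ is $k$-connected, where $k\ge2$, then
$$Z(G\square H)>\frac{kn+2}{n+k-1}\,Z(G).$$
In particular, $Z(G\square H)\ge2Z(G)+1$ for every 2-connected $H$.

(b) $Z(G\square K_n)\ge\frac{2n}{3}Z(G)$.

(c) If $\varepsilon>0$ and $|N_H[X]\setminus X|\ge\varepsilon|X|$ for all $X\subseteq V(H)$ with $|X|\le n/2$, then
$$Z(G\square H)\ge\frac{\varepsilon}{3\varepsilon+6}\,n\,Z(G).$$

Part (a) extends the conclusion of the main theorem of [6] to every 2-connected $H$ with $Z(H)=2$. This includes the odd cycles, for which $Z^*<Z$. Part (b) raises the coefficient $Z^*(K_n)=n/2$ in (1) to $2n/3$.

For fixed $\varepsilon$, part (c) matches the upper bound $Z(G\square H)\le nZ(G)$ of [1] up to a constant factor. For the hypercube $Q_d$, Harper's theorem [7] allows $\varepsilon$ of order $d^{-1/2}$. The coefficient $Z^*(Q_d)=2^d/d$ of [6] is therefore improved to order $2^d/\sqrt d$.

Combining Theorem 1, Theorem 2(a) for $K_3$, and (1) for $K_2$ gives a complete classification for complete graphs.

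**Corollary 3.** Let $m\ge2$. Then (C) with $H=K_m$ holds for every graph $G$ with an edge if and only if $m\le3$.

The last result needs no structural hypothesis.

**Theorem 4.** For all graphs $G,H$ that contain an edge,
$$Z(G\square H)>2^{-1/3}\bigl(Z(G)Z(H)\bigr)^{2/3}.$$

When $Z(G)=Z(H)=k$, this gives order $k^{4/3}$ in place of $2k$. The proofs of Theorems 1 and 2 are self-contained. Theorem 4 combines (1) with a theorem of [5] and a pathwidth estimate.

## 2. Forcing sequences

A *forcing sequence* in a graph is a list $(u_1,w_1),\dots,(u_a,w_a)$ of ordered pairs of adjacent vertices such that
$$w_t\notin N[u_s]\qquad\text{for all }s<t .$$
Let $\ell(G)$ be the maximum length of a forcing sequence in $G$. The next lemma is a form of the duality between zero forcing and Z-Grundy domination [4].

**Lemma 5.** $Z(G)=|G|-\ell(G)$.

*Proof.* The forces of a forcing process, listed in order, form a forcing sequence, because all of $N[u_s]$ is blue once $u_s$ has forced.

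Conversely, take a forcing sequence. The $w_t$ are distinct, since $w_s\in N[u_s]$. Colour them white and all other vertices blue. When the white set is $\{w_s,\dots,w_a\}$, it meets $N[u_s]$ only in $w_s$. Hence $u_s$ is blue and can force $w_s$. ∎

Two properties are immediate from the definition.

- The *reversal* $(w_a,u_a),\dots,(w_1,u_1)$ of a forcing sequence is a forcing sequence (compare [2]).
- A list of pairs in an induced subgraph is a forcing sequence there if and only if it is one in the whole graph.

We call the vertices of $G\square H$ *cells*. *Column* $g$ is $\{g\}\times V(H)$, and *row* $h$ is $V(G)\times\{h\}$.

## 3. The counterexamples

### Proof of Theorem 1(a)

Let $G$ have vertex set $\mathbb Z_{mq}$. Two vertices $i,j$ are adjacent if and only if
$$i-j=\pm1\ \text{ in }\mathbb Z_{mq},\qquad\text{or}\qquad i-j\not\equiv0,\pm1\pmod m .$$
Since $m\ge5$, distinct vertices at cyclic distance at most 3 are adjacent.

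**The product.** Identify $V(K_m)$ with $\mathbb Z_m$, and read second coordinates modulo $m$. The $2mq$ cells $(i,i)$ and $(i,i+1)$, for $i\in\mathbb Z_{mq}$, form a cycle
$$(0,0),\ (0,1),\ (1,1),\ (1,2),\ (2,2),\ \dots$$

This cycle is induced. Indeed, suppose two of its cells in distinct columns $i,j$ are adjacent. They lie in the same row, so $i-j\equiv0,\pm1\pmod m$. Since $i$ and $j$ are adjacent in $G$, we may assume $j=i+1$. The common row must then be $i+1$, so the edge belongs to the cycle.

Colour blue all cells outside the cycle and two consecutive cells on it. Forcing around the cycle makes every cell blue. Hence
$$Z(G\square K_m)\le m^2q-2mq+2 .$$

**The factor.** By Lemma 5, it suffices to show that $\ell(G)\le q+2$. Let $(u_t,w_t)_{t=1}^a$ be a forcing sequence with $a\ge2$.

A *window* is a set $\{c-1,c,c+1\}$ with $c\equiv u_1\pmod m$. There are $q$ windows, and they are disjoint. For $t\ge2$ we have $w_t\notin N[u_1]$. So $w_t$ lies in one of the $q-1$ windows not centred at $u_1$.

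Call $t\in\{2,\dots,a-1\}$ *old* if $u_t\equiv u_s\pmod m$ for some $s<t$, and *new* otherwise. None of $u_1,\dots,u_{a-1}$ is adjacent to $w_a$, so these vertices lie in at most three residue classes. Thus there are at most two new indices.

Let $t$ be old, with $u_t\equiv u_s$ and $s<t$. Since $w_t\notin N[u_s]$, we have $w_t-u_t\equiv0,\pm1\pmod m$. But $u_t$ and $w_t$ are adjacent, so $u_t=w_t\pm1$. Every vertex in the window of $w_t$ is therefore within cyclic distance 3 of $u_t$. That window is contained in $N[u_t]$, so it contains no later target.

It follows that the old indices and the index $a$ have their targets in distinct windows. There are at most $q-1$ such indices. Adding the index 1 and the new indices gives
$$a\le(q-1)+1+2=q+2 .\qquad∎$$

### Proof of Theorem 1(b)

Define a graph $F$ of order $7q$ on the sets
$$X=\{x_1,\dots,x_{3q}\},\qquad Y=\{y_1,\dots,y_{3q}\},\qquad W=\{v_3,v_6,\dots,v_{3q}\}.$$
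Both $X$ and $Y\cup W$ are cliques. The vertex $x_i$ is adjacent to a vertex of $Y\cup W$ with subscript $j$ if and only if
$$j\le i\qquad\text{or}\qquad j\equiv i+1\pmod 3 .$$
Let $F'$ be a second copy of $F$, on $X'\cup Y'\cup W$, sharing exactly the clique $W$ with $F$. Put $G=F\cup F'$. Then $G$ is connected and has order $13q$.

**The factor.** We first show that $\ell(F)\le q+2$. Let $(u_t,w_t)_{t=1}^a$ be a forcing sequence in $F$ with $a\ge2$.

The vertices $u_1$ and $w_a$ are distinct and nonadjacent. After reversing the sequence if necessary, we may assume $u_1\in X$ and $w_a\in Y\cup W$. Then $w_t\in Y\cup W$ for $t\ge2$, and $u_t\in X$ for $t\le a-1$. Write $i_t$ and $j_t$ for the subscripts of $u_t$ and $w_t$. The defining condition of a forcing sequence gives
$$j_t\not\equiv i_s+1\pmod 3\quad\text{and}\quad j_t\ge i_s+2\qquad(s<t). \tag{2}$$
In particular, each of $j_2,\dots,j_a$ lies in one of the $q$ pairs $\{i_1+3r-1,\ i_1+3r\}$ with $1\le r\le q$.

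Call $t\in\{2,\dots,a-1\}$ *old* if $i_t\equiv i_s\pmod3$ for some $s<t$, and *new* otherwise. By (2), the numbers $i_1,\dots,i_{a-1}$ avoid the residue class of $j_a-1$. So there is at most one new index.

If $t$ is old, then $j_t\not\equiv i_t+1$ by (2). Adjacency of $u_t$ and $w_t$ then gives $j_t\le i_t$. By (2), every later target has subscript at least $j_t+2$, which lies in a different pair. Hence the old indices together with the index $a$ number at most $q$, and $a\le q+2$.

Every edge of $G$ lies in one of the induced subgraphs $F$ and $F'$. So $\ell(G)\le\ell(F)+\ell(F')\le2q+4$, and $Z(G)\ge11q-4$.

**The product.** Write $V(K_4)=\mathbb Z_3\cup\{*\}$, and read numerical row labels modulo 3. In $F\square K_4$, colour white exactly the $10q$ cells
$$(x_i,*),\ (y_i,i),\ (y_i,*)\quad(1\le i\le3q),\qquad (v_j,*)\quad(j=3,6,\dots,3q).$$
We force them in three stages.

1. For $i=1,\dots,3q$ in order, perform $(x_i,i-1)\to(x_i,*)$ and then $(x_i,i)\to(y_i,i)$. At the start of step $i$, the white cells outside row $*$ are the $(y_j,j)$ with $j\ge i$. Among these, the ones with $y_j$ adjacent to $x_i$ are $(y_i,i)$ and cells in row $i+1$. So both forces are legal.

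2. All rows other than $*$ are now blue. Perform $(y_i,0)\to(y_i,*)$ for every $i$.

3. For $j=3,6,\dots,3q$ in order, perform $(x_j,*)\to(v_j,*)$. This is legal because such an $x_j$ is adjacent to $v_{j'}$ exactly when $j'\le j$.

These forces form a forcing sequence $\sigma$ of length $10q$. All its sources lie in columns of $X\cup Y$. Let $\sigma'$ be the reversal of the corresponding sequence in $F'\square K_4$. All targets of $\sigma'$ lie in columns of $X'\cup Y'$.

The sets $X\cup Y$ and $X'\cup Y'$ are disjoint and have no edges between them. Hence $\sigma$ followed by $\sigma'$ is a forcing sequence in $G\square K_4$. (Gluing a process to a reversed process along a vertex cut is also used in [5].) Lemma 5 gives
$$Z(G\square K_4)\le52q-20q=32q .\qquad∎$$

## 4. Proof of Theorem 2

The idea is to project a forcing process on $G\square H$ to $G$ through an upward closed family of subsets of $V(H)$. Some forces are lost in the projection, and we bound the loss by counting.

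### Notation

Put $z=Z(G)$ and $\beta=Z(G\square H)$. Fix a zero forcing set $B$ of size $\beta$ and a complete forcing process, with one force at a time. Each force is a *row force* or a *column force*, according to whether its two cells share a row or a column. Let $\mathcal C$ be the set of column forces.

For a force $f:(u,h)\to(w,h')$, define
$$D_f=\{r:(u,r)\text{ is the source of }f\text{ or of an earlier force}\},$$
$$S_f=\{r:(w,r)\text{ is blue just after }f\}.$$
The closed neighbourhood of a cell is blue once that cell has forced. Therefore
$$N_G[u]\times D_f\ \text{ is blue just after } f. \tag{3}$$
In particular $D_f\subseteq S_f$. For a column force we also have $N_H[D_f]\subseteq S_f$. Put $\gamma_f=|S_f|-|D_f|\ge0$.

Let $B_g=\{h:(g,h)\in B\}$ and $b_g=|B_g|$. Let $e_g$ be the number of cells in column $g$ that never force. There are $n|G|-\beta$ forces, with distinct sources, so $\sum_g b_g=\sum_g e_g=\beta$. We use the following observation repeatedly.

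> **(∗)** Over the forces with target in column $g$, the number $|S_f|$ takes each of the values $b_g+1,\dots,n$ exactly once. Over the forces with source in column $g$, the number $|D_f|$ takes each of the values $1,\dots,n-e_g$ exactly once.

For $1\le j\le n-1$, let $\Phi_j$ be the number of forces with $|D_f|\le j<|S_f|$. Since $|D_f|\le|S_f|$,
$$\Phi_j=\#\{f:|D_f|\le j\}-\#\{f:|S_f|\le j\}=\#\{f:|S_f|>j\}-\#\{f:|D_f|>j\}.$$
Applying (∗) to the two expressions gives
$$\Phi_j\le\sum_g\min(j,b_g),\qquad \Phi_j\le\sum_g\min(n-j,e_g). \tag{4}$$
In particular $\Phi_j\le\beta$, and so
$$\sum_f\gamma_f=\sum_{j=1}^{n-1}\Phi_j\le(n-1)\beta. \tag{5}$$

### Projection

Let $\mathcal U$ be a family of subsets of $V(H)$ that is closed under taking supersets. Call a force $f$ *$\mathcal U$-good* if it is a row force, say in row $h$, with $D_f\in\mathcal U$ and $S_f\setminus\{h\}\notin\mathcal U$.

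**Lemma 6.** The $\mathcal U$-good forces, taken in order and projected to $G$, form a forcing sequence. Hence there are at most $|G|-z$ of them.

*Proof.* Let $f$ and $f'$ be good, with $f$ earlier. Let $u$ be the source column of $f$, and let $w'$ be the target column of $f'$. By (3), at all times after $f$, the set of blue rows of each column in $N_G[u]$ belongs to $\mathcal U$. Just before $f'$, the set of blue rows of column $w'$ does not belong to $\mathcal U$. So $w'\notin N_G[u]$. The bound follows from Lemma 5. ∎

For $\mathcal U=\{S:h\in S\}$, every row force in row $h$ is good. Summing over $h$ gives $n|G|-\beta-|\mathcal C|\le n(|G|-z)$. That is,
$$nz\le\beta+|\mathcal C|. \tag{6}$$

### Part (a)

We first show that every column force $f:(u,h)\to(u,h')$ has $\gamma_f\ge k$.

- If $S_f\ne V(H)$, then $S_f\setminus D_f$ separates the nonempty sets $D_f$ and $V(H)\setminus S_f$. So it has at least $k$ elements.
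- Suppose $S_f=V(H)$. Since $(u,h')$ was white before $f$, the set $N_H[h']$ misses $D_f\setminus\{h\}$. Thus $N_H[h']\setminus\{h\}\subseteq S_f\setminus D_f$, and $\gamma_f\ge\deg h'\ge k$.

Let $c_j$ be the number of column forces counted by $\Phi_j$. Then $k|\mathcal C|\le\sum_j c_j$, and each $c_j\le\beta$. We improve the latter bound for $j=1$ and $j=n-1$.

By (∗), exactly $|G|-\#\{g:b_g\ge2\}$ forces have $|S_f|=2$. All of them are row forces, because column forces have $\gamma_f\ge2$. Those with $|D_f|=2$ are good for $\mathcal U=\{S:|S|\ge2\}$. By Lemma 6, at least $z-\#\{g:b_g\ge2\}$ of them have $|D_f|=1$. These are counted by $\Phi_1$ but not by $c_1$. With (4), we obtain
$$c_1\le\sum_g\min(2,b_g)-z\le\beta-z. \tag{7}$$

Similarly, exactly $|G|-\#\{g:e_g\ge2\}$ forces have $|D_f|=n-1$, and all of them are row forces. Those with $|S_f|=n-1$ are good for $\mathcal U=\{S:|S|\ge n-1\}$. So at least $z-\#\{g:e_g\ge2\}$ of them have $|S_f|=n$. With (4), this gives
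$$c_{n-1}\le\sum_g\min(2,e_g)-z\le\beta-z .$$

Since $n\ge3$, the indices $1$ and $n-1$ differ. Using (6), we conclude that
$$k(nz-\beta)\le k|\mathcal C|\le(n-1)\beta-2z. \tag{8}$$

It remains to show that one of these two inequalities is strict. Consider the first force whose source $(u,h)$ has $u$ non-isolated in $G$. Such a force exists, since $G$ has an edge and a minimum zero forcing set cannot contain a whole nontrivial component. Before this force, no cell in a column of $N_G[u]$ has changed colour.

- If it is a row force, then $N_H[h]\subseteq B_u$. So $b_u\ge3$, and the second inequality in (7) is strict.
- If it is a column force, then $N_G[u]\times\{h\}\subseteq B$. For any neighbour $u'$ of $u$, we can prepend $(u,u')$ to the forcing sequence projected from row $h$. So row $h$ has at most $|G|-z-1$ row forces, and (6) is strict.

In both cases (8) gives $(n+k-1)\beta>(kn+2)z$. For $k=2$ this reads $\beta>2z$. ∎

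### A majority inequality

Put $x_f=|D_f|-1$ and $y_f=n-|S_f|$.

**Lemma 7.** For every $H$ of order $n\ge3$,
$$\binom n3 z\le\binom{n-1}2\beta+\sum_{f\in\mathcal C}\left(x_fy_f-\binom{\gamma_f}2\right).$$

*Proof.* For a 3-element set $T\subseteq V(H)$, let $\mathcal U_T=\{S:|S\cap T|\ge2\}$. Call a force *$T$-pivotal* if it moves the set of blue rows of its target column from outside $\mathcal U_T$ into $\mathcal U_T$. Each column $g$ with $B_g\notin\mathcal U_T$ receives exactly one $T$-pivotal force. By Lemma 6,
$$z\le\#\{g:B_g\in\mathcal U_T\}+\#\{f: f\text{ is }T\text{-pivotal and not }\mathcal U_T\text{-good}\}.$$

We sum this over $T$. The number of $T$ with $B_g\in\mathcal U_T$ is $\sum_{j=1}^{b_g}(j-1)(n-j)$. To see this, order $V(H)$ with $B_g$ first and classify $T$ by its middle element.

A force $f$ is $T$-pivotal exactly when $T$ consists of the target row, one other element of $S_f$, and one element outside $S_f$. There are $(x_f+\gamma_f)y_f$ such triples. If $f$ is a row force, it is good whenever that other element lies in $D_f$, which leaves $\gamma_fy_f$ triples. Hence
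$$\binom n3z\le\sum_g\sum_{j=1}^{b_g}(j-1)(n-j)+\sum_f\gamma_fy_f+\sum_{f\in\mathcal C}x_fy_f. \tag{9}$$

On the other hand, (∗) gives
$$\sum_f\left(\gamma_fy_f+\binom{\gamma_f}2\right)=\sum_f\left(\binom{n-|D_f|}2-\binom{n-|S_f|}2\right)\le\sum_g\sum_{j=1}^{b_g}\binom{n-j}2 .$$
Use this to bound $\sum_f\gamma_fy_f$ in (9), and discard the terms $-\binom{\gamma_f}2$ that come from row forces. The lemma follows from $(j-1)(n-j)+\binom{n-j}2\le\binom{n-1}2$ and $\sum_g b_g=\beta$. ∎

### Part (b)

If $H=K_n$, every column force has $S_f=V(H)$ and $|D_f|=1$. So $y_f=0$ and $\gamma_f=n-1$. Dividing Lemma 7 by $\binom{n-1}2$ gives $nz/3\le\beta-|\mathcal C|$. Adding (6) gives $4nz/3\le2\beta$. ∎

### Part (c)

Let $f$ be a column force. The sets $D_f$ and $V(H)\setminus S_f$ are disjoint and have no edges between them. The smaller one has at most $n/2$ elements, and its outside neighbours all lie in $S_f\setminus D_f$. So $\min(x_f,y_f)\le\gamma_f/\varepsilon$.

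Also $x_f,y_f\le n-2$, and therefore $x_fy_f\le(n-2)\gamma_f/\varepsilon$. Lemma 7 and (5) now give
$$\binom n3z\le(n-1)(n-2)\left(\frac12+\frac1\varepsilon\right)\beta .$$
This rearranges to the stated bound. ∎

## 5. Proof of Theorem 4

Write $\operatorname{pw}$ for pathwidth. We use three known facts.

- **(P1)** Suppose the vertices of $G$ are assigned nonempty intervals of integers so that adjacent vertices have intersecting intervals. Then some integer lies in at least $\operatorname{pw}(G)+1$ of the intervals. This restates the definition of pathwidth.
- **(P2)** In node searching, searchers are placed on and removed from vertices of $H$ to catch an invisible fugitive, who moves arbitrarily fast along unoccupied paths. Guaranteeing capture requires $\operatorname{pw}(H)+1$ searchers [3, 10].
- **(P3)** $Z(G)\le(\operatorname{pw}(G)+1)\operatorname{ft}(G)$ for every graph $G$ [5].

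Kaul [9] proved product inequalities for treewidth and pathwidth of the same kind as the next lemma. We prove the version that we need directly.

**Lemma 8.** $Z(G\square H)+1\ge\frac12(\operatorname{pw}(G)+1)(\operatorname{pw}(H)+1)$.

*Proof.* Put $p=\operatorname{pw}(H)$. A *state* is a pair $(D,S)$ of subsets of $V(H)$ with $N_H[D]\subseteq S$. It is *light* if $|S\setminus D|\le p/2$. It is *clearable* if $p$ searchers can reach a position in which exactly $S\setminus D$ is occupied and the fugitive, if not yet caught, must be outside $S$. The state $(\emptyset,\emptyset)$ is clearable. By (P2), the state $(V(H),V(H))$ is not.

*Claim.* If $(D,S)$ is light and clearable, $(D',S')$ is light, and $D'\subseteq S$, then $(D',S')$ is clearable.

To prove the claim, reach $(D,S)$ and then also occupy $S'\setminus D'$. This uses at most $p$ searchers, and the fugitive is now outside $S\cup S'$. Remove the searchers that are not on $S'\setminus D'$. The fugitive cannot enter $D'$, because $N_H[D']\subseteq S'$. This proves the claim.

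Now run a forcing process from a minimum zero forcing set of $G\square H$. Split each force into two steps: first the target becomes blue, and then the source is declared *spent*. At the end, declare the remaining cells spent one at a time. At all times, at most $Z(G\square H)+1$ cells are blue and unspent.

Let $D_g(t)$ and $S_g(t)$ be the sets of spent rows and blue rows of column $g$ after $t$ steps. They form a state, which begins as $(\emptyset,\emptyset)$ and ends as $(V(H),V(H))$. A cell is declared spent only when its closed neighbourhood is already blue. So
$$D_u(t+1)\subseteq S_w(t)\qquad\text{for all }w\in N_G[u].$$

Let $\alpha_g$ be the last time at which the state of column $g$ is light and clearable. Let $\omega_g$ be the first time at which it is light and not clearable. If $w\in N_G[u]$ and $\omega_u\le\alpha_w+1$, then $D_u(\omega_u)\subseteq S_w(\alpha_w)$, contradicting the claim. Hence $\omega_u\ge\alpha_w+2$ whenever $w\in N_G[u]$.

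The intervals $[\alpha_g+1,\omega_g-1]$ are therefore nonempty, and they intersect for adjacent vertices. During its interval, the state of a column is not light, so the column has at least $(p+1)/2$ blue unspent cells. The lemma follows from (P1). ∎

To prove Theorem 4, put $\beta=Z(G\square H)$. By (1), $Z^*\ge\operatorname{ft}$, (P3) and the symmetry of the product,
$$\beta-1\ge\frac{Z(G)Z(H)}{\operatorname{pw}(H)+1},\qquad \beta-1\ge\frac{Z(G)Z(H)}{\operatorname{pw}(G)+1}.$$
Multiplying these two inequalities with that of Lemma 8 gives
$$\beta^3>(\beta-1)^2(\beta+1)\ge\tfrac12\bigl(Z(G)Z(H)\bigr)^2 .\qquad∎$$

## 6. What remains open

This paper does not decide whether $Z(G\square H)\ge c\,Z(G)Z(H)$ holds for some absolute constant $c>0$. By Theorem 1, any such $c$ is at most $15/16$. It also does not decide whether (C) holds for every $H$ with $Z(H)=2$. Theorem 2(a) settles the 2-connected case, and Theorem 1(b) shows that (C) can fail when $Z(H)=3$.

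## References

1. AIM Minimum Rank – Special Graphs Work Group, Zero forcing sets and the minimum rank of graphs, *Linear Algebra Appl.* 428 (2008), 1628–1648.
2. F. Barioli et al., Zero forcing parameters and minimum rank problems, *Linear Algebra Appl.* 433 (2010), 401–411.
3. D. Bienstock, N. Robertson, P. Seymour, R. Thomas, Quickly excluding a forest, *J. Combin. Theory Ser. B* 52 (1991), 274–283.
4. B. Brešar et al., Grundy dominating sequences and zero forcing sets, *Discrete Optim.* 26 (2017), 66–77.
5. B. Cameron, J. Janssen, R. Mathew, Z. Zhang, An approximation algorithm for zero forcing, arXiv:2402.08866.
6. T. R. Cameron, L. Hogben, F. H. J. Kenter, S. A. Mojallal, H. Schuerger, Forts, (fractional) zero forcing, and Cartesian products of graphs, *Australas. J. Combin.* 95 (2026), 214–247; arXiv:2310.17904.
7. L. H. Harper, Optimal numberings and isoperimetric problems on graphs, *J. Combin. Theory* 1 (1966), 385–393.
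8. L. Hogben, J. C.-H. Lin, B. L. Shader, *Inverse Problems and Zero Forcing for Graphs*, American Mathematical Society, 2022.
9. R. Kaul, Treewidth of products of graphs with high treewidth, arXiv:2607.16778.
10. L. M. Kirousis, C. H. Papadimitriou, Interval graphs and searching, *Discrete Math.* 55 (1985), 181–184.
11. S. A. Mojallal, On two open problems concerning fractional zero forcing, arXiv:2612.08785.
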